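# Controlled finite-size theory of the quantum micro-canonical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum micro-canonical (QMC) ensemble consists of all pure states of an $N$-level system that have a given energy expectation value. Its occupation numbers are usually described by a large-$N$ formula, which Fine and Hantschel corrected for finite $N$ by an uncontrolled ansatz. We replace that ansatz by an exact relation. As a consequence, with a suitable Hilbert-space temperature, the formula errs by at most a fraction $1/m$ for the $m$th level from the edge of any spectrum. We then derive explicit corrections of every order, with errors that are uniform across the ground-state condensation transition. The scaling function of this transition turns out to differ from the one recently proposed. Finally, we determine the optimal concentration of measure in the QMC ensemble for every spectrum and energy. This proves, up to universal constants, a conjecture of Müller, Gross and Eisert. It also shows that the weak concentration they found in a many-spin system is caused by the global phase of the wave function.

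## 1. Introduction

This article addresses two questions about the QMC ensemble. How accurate is its standard analytical description for a given finite spectrum? How well does a single state represent the ensemble? Fine and Hantschel [1] studied the first question with an ansatz and with Monte-Carlo sampling of 12 levels. Müller, Gross and Eisert [2] answered the second for a class of spectra that excludes typical many-body systems. We treat both with rigorous error bounds.

Sections 2 and 3 define the ensemble and review what is known. Sections 4–6 deal with the occupation numbers, and Section 7 with individual states and subsystems. The two longer proofs are in the Appendices. Throughout, $c$ and $C$ denote positive universal constants, whose values may change from line to line.

## 2. Definition of the ensemble

Consider a Hamiltonian $H$ with $N\ge3$ levels $E_1\le\dots\le E_N$ and arithmetic mean $\bar E$. Fix an energy $E$ with $E_1<E<E_N$, and put $a_k=E_k-E$. A state $\psi$ has amplitudes $\psi_k$ in the eigenbasis and occupation numbers $p_k=|\psi_k|^2$.

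The QMC ensemble is the unitarily invariant measure conditioned on $\langle\psi|H|\psi\rangle=E$. The phases of the $\psi_k$ are independent and uniform, and $p$ is uniform on the $(N-2)$-dimensional polyhedron

$$
p_k\ge0,\qquad \sum_k p_k=1,\qquad \sum_k a_kp_k=0. \tag{1}
$$

We denote the volume of this polyhedron by $M(E)$, with $M=0$ outside $[E_1,E_N]$. Ensemble averages are written as $\langle\cdot\rangle$.

We also need the rank $m_k$ of a level, counted from the edge of the spectrum. It is the number of $j$ with $E_j\le E_k$ if $E_k\le E$, and the number of $j$ with $E_j\ge E_k$ otherwise.

## 3. Previous results and open questions

The standard description is the small-$p_k$ approximation of Wootters [3], Fine [4], and Fresch and Moro [5]:

$$
\langle p_k\rangle\approx\rho_k\equiv\frac1{N(1+\mu a_k)},\qquad \sum_k a_k\rho_k=0. \tag{2}
$$

The second equation has a unique root $\mu$ with all $\rho_k>0$, and this root gives $\sum_k\rho_k=1$. For many-body spectra, Eq. (2) predicts condensation into the ground state [4,6]. White, Winer and Bernstein [7] recently derived a finite-size scaling function for that transition from Eq. (2).

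To go beyond Eq. (2), Ref. [1] expresses the probability density of $p_k$ as

$$
P_k(x)\propto\exp\Big\{(N-3)\Big[\ln(1-x)+\int_E^{E-a_kx/(1-x)}\lambda_k[E']\,dE'\Big]\Big\}. \tag{3}
$$

Here $(N-3)\lambda_k$ is the logarithmic derivative of the volume $M_k$ for the spectrum with level $k$ removed. The $N$ functions $\lambda_k$ are then approximated by shifting and rescaling a single function. This agrees well with sampling, but the authors point out that the procedure is not controlled.

The volume itself is a B-spline [8–10]. For distinct levels,

$$
M(E)\propto\sum_j\frac{(E_j-E)_+^{N-2}}{\prod_{i\ne j}(E_j-E_i)}.
$$

This alternating sum is exact. It does not, however, show how large the error of Eq. (2) can be, and it is impractical for exponentially large $N$.

For individual states, Ref. [2] proves a Lévy-type inequality whose constants depend on the spectrum. Related typicality results for states with all $\rho_k\ll1$ are given in Ref. [11]. The inequality of Ref. [2] becomes trivial for non-interacting spins. Its authors show that the concentration rate is then at most $N^\kappa$ for an energy-dependent $\kappa<1$, and they ask whether this rate is attained. They also conjecture that no Lipschitz function is less concentrated than the most widely spread amplitude.

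## 4. Exact replacement for the finite-$N$ ansatz

Define one function for the entire spectrum,

$$
\lambda[E]=\frac1{N-2}\frac{d\ln M(E)}{dE},
$$

taking the right derivative where $M$ has a corner.

The part of the probability simplex where $p_k\ge x$ is a copy of the simplex scaled by $1-x$. Its section at energy $E$ is the scaled copy of the section at $E'$, where $xE_k+(1-x)E'=E$. Hence, for $0\le x<1$,

$$
\Pr(p_k\ge x)=(1-x)^{N-2}\,\frac{M\big(E-a_kx/(1-x)\big)}{M(E)}. \tag{4}
$$

The right side is that of Eq. (3) with $\lambda_k\to\lambda$ and $N-3\to N-2$. Thus the single-function formula of Ref. [1] becomes exact when it is read as a cumulative probability and its exponent is raised by one.

Differentiating Eq. (4) at $x=0$ gives $M_k(E)\propto M(E)\,\{1+\lambda[E](E_k-E)\}$, which is a form of the standard B-spline recurrence. Wherever $M_k$ is positive and $M$ is smooth, the exact counterpart of the ansatz is therefore

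$$
(N-3)\lambda_k[E]=(N-2)\lambda[E]+\frac{d}{dE}\ln\{1+\lambda[E](E_k-E)\}.
$$

Equation (4) leads to an error bound that involves neither the spectrum nor the energy.

**Theorem 1.** *Let $\gamma_k=1+\lambda[E]a_k$. Then $\gamma_k\ge0$ and*

$$
(N-1)\gamma_k\langle p_k\rangle=1-w_k,\qquad 0\le w_k\le\frac1{m_k},\qquad\sum_kw_k=1. \tag{5}
$$

*The total variation distance between the law of $\gamma_kp_k$ and the density $(N-2)(1-y)^{N-3}$ on $[0,1]$ is at most $w_k+1/(N-1)$.*

*Proof.* By Brunn's theorem, $h(\zeta)=[M(E+\zeta)/M(E)]^{1/(N-2)}$ is concave on $[a_1,a_N]$. It therefore lies below its tangent $\ell(\zeta)=1+\lambda\zeta$, and so $\gamma_k=\ell(a_k)\ge0$. For $\zeta\in[a_1,a_N]$ with $\ell(\zeta)>0$, and for $0<t<1$,

$$
\frac{h(t\zeta)}{\ell(t\zeta)}\ge\frac{th(\zeta)+1-t}{t\ell(\zeta)+1-t}\ge\frac{h(\zeta)}{\ell(\zeta)}.
$$

Thus $R=(h/\ell)^{N-2}$ equals 1 at $\zeta=0$ and is non-increasing in $|\zeta|$ on either side.

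Substituting $y=\gamma_kx$ in Eq. (4) gives, for $0<y<1$,

$$
\Pr(\gamma_kp_k\ge y)=(1-y)^{N-2}G_k(y),\qquad G_k(y)=R\Big(\frac{-a_ky}{1-y+\lambda a_k}\Big).
$$

We set $G_k=0$ when the denominator is not positive, which also covers $\gamma_k=0$. For $a_k\neq 0$, the argument of $R$ has modulus $y/[(1-y)/|a_k|+\lambda\,\mathrm{sgn}\,a_k]$. Hence $G_k(y)$ is non-increasing in $y$, and also in $|a_k|$ at fixed sign of $a_k$.

By Eq. (1), $\sum_k\gamma_kp_k=1$. It follows that $\sum_kw_k=1$ and that

$$
w_k=(N-1)\int_0^1(1-y)^{N-2}\,[1-G_k(y)]\,dy\ge0 .
$$

This expression vanishes at $a_k=0$ and is non-decreasing towards either edge of the spectrum. Therefore $m_kw_k\le\sum_jw_j=1$.

Since $G_k$ is non-increasing, the law of $\gamma_kp_k$ dominates the measure $(N-2)(1-y)^{N-3}G_k(y)\,dy$. So does the comparison density. This common part has mass at least $(N-2)(1-w_k)/(N-1)$, which gives the last claim. ∎

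In words, the formula $1/[(N-1)\gamma_k]$ never underestimates an occupation, and its fractional errors add up to exactly one. The inequality $w_k\ge0$ is the single-facet case of a known bound on cone volumes of polytopes [12]. The additional ingredient here is the monotonicity in $E_k$.

The bound $1/m_k$ is asymptotically sharp. Take $m$ levels at $0$ and $N-m$ levels at $1$. Then $M\propto E^{N-m-1}(1-E)^{m-1}$ and $\langle p_1\rangle=(1-E)/m$. This gives $w_1=(N-m-1)/[m(N-2)]$, which tends to $1/m$.

If $E<E_2$, then $M\propto(E-E_1)^{N-2}$, so $\gamma_1=0$ and $w_1=1$. The formula is then exact for all excited levels. This covers the case $E=-0.95$ sampled in Ref. [1].

## 5. Controlled corrections to the small-$p_k$ approximation

We now express the corrections through the $\rho_k$ alone, so that $M$ is no longer needed. Put

$$
b_k=\frac{a_k\rho_k}{(\sum_ja_j^2\rho_j^2)^{1/2}},\qquad\text{so that}\qquad\sum_kb_k=0,\quad\sum_kb_k^2=1 .
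$$

Let $g\in\mathbb C^N$ have density $\pi^{-N}e^{-|g|^2}$, so that the $\xi_k=|g_k|^2$ are independent exponential variables. The sum $W=\sum_kb_k\xi_k$ has a continuous log-concave density $f$ with mean 0 and variance 1. From now on, $g$ is conditioned on $W=0$ unless stated otherwise.

**Lemma 1.** *Let $S=|g|^2$. The vector $\psi_k=(N\rho_k/S)^{1/2}g_k$ is QMC distributed. It is independent of $S$, which has density $S^{N-2}e^{-S}/(N-2)!$.*

*Proof.* Put $X_k=\xi_k/(1+\mu a_k)$. The condition $W=0$ reads $\sum a_kX_k=0$, and it implies $\sum X_k=S$. Hence $X$ has density proportional to $e^{-S}\delta(\sum a_kX_k)$. Writing $X=Sp$ factorizes this into $S^{N-2}e^{-S}dS$ and the uniform measure on the polyhedron (1). ∎

This is an exact version of the Gaussian approximations used in Refs. [2,11]. The underlying change of measure also appears in Ref. [6].

We use the following bounds [13, Lemma 5.5 and Theorem 5.14]. A log-concave density $f$ on the line with mean 0 and variance 1 satisfies

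$$
f\le1,\qquad f(0)\ge\tfrac18,\qquad 2^{-9|y|}\le\frac{f(y)}{f(0)}\le2^{9|y|}\quad\text{for }|y|\le\tfrac19 . \tag{6}
$$

Shifting the exponential variables shows that, for $x_k\ge0$,

$$
\Pr(\xi_k>x_k\text{ for all }k)=e^{-\sum x_k}\,f\Big(-\sum b_kx_k\Big)\Big/f(0). \tag{7}
$$

The exact correction factor to Eq. (2) is therefore

$$
u_k\equiv\frac{(N-1)\langle p_k\rangle}{N\rho_k}=\langle\xi_k\rangle=\int_0^\infty e^{-x}\,\frac{f(-b_kx)}{f(0)}\,dx . \tag{8}
$$

The $b_k$ increase with $E_k$, so $m_kb_k^2\le1$. Equations (6) and (8) then give, for every spectrum and energy,

$$
c\le u_k\le8,\qquad |u_k-1|\le C|b_k|\le C\,m_k^{-1/2}. \tag{9}
$$

Near the condensation transition one of the $b_k$ is not small, so we treat one level exactly. Choose a level $r$, normally the one with the largest $|b_k|$, and define

$$
s^2=1-b_r^2,\quad\beta_k=\frac{b_k}s,\quad\beta=\beta_r,\quad\varepsilon=\max_{k\ne r}|\beta_k|,\quad\kappa_j=\sum_{k\ne r}\beta_k^j .
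$$

One may also single out no level, in which case $s=1$ and $\beta=0$. Expand

$$
B_t(z)=\exp\sum_{j\ge3}\kappa_j\,z^{j-2}\,\frac{(it)^j}{j}
$$

in powers of $z$, and let $\Pi_n(t)$ be the sum of the coefficients of $z^0,\dots,z^{n-1}$. Thus $\Pi_1=1$ and $\Pi_2=1+\kappa_3(it)^3/3$. Finally, let

$$
J_n[A]=\int_{-\infty}^{\infty}A(t)\,\Pi_n(t)\,\frac{e^{-t^2/2-i\beta t}}{1-i\beta t}\,dt .
$$

**Theorem 2.** *For each $n\ge1$ there are positive constants $\varepsilon_n$ and $C_n$, depending only on $n$, such that $\varepsilon\le\varepsilon_n$ implies*

$$
\Big|u_k-\sum_{j=0}^n\beta_k^j\,\frac{J_n[(it)^j]}{J_n[1]}\Big|\le C_n\varepsilon^n|\beta_k|\quad(k\ne r),\qquad
\Big|u_r-\frac{J_n[(1-i\beta t)^{-1}]}{J_n[1]}\Big|\le C_n\varepsilon^n .
$$

The proof is in Appendix A. The method is an Edgeworth expansion in which one pole is kept exactly, in the spirit of Bleistein's uniform expansions [14]. No condition is placed on $\beta$, so the same formulas hold above, at and below the transition.

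*First order.* Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Fourier inversion gives

$$
J_1[1]=2\pi\int_0^\infty e^{-x}\varphi(\beta(x-1))\,dx .
$$

The choices $A=(1-i\beta t)^{-1}$ and $A=it$ insert the factors $x$ and $\beta(1-x)$, respectively, into this integral. Hence

$$
u_r=u(\beta)+O(\varepsilon),\qquad u_k=1+\beta\beta_k[1-u(\beta)]+O(\varepsilon|\beta_k|), \tag{10}
$$

$$
u(\beta)=\frac1{|\beta|}\Big[y+\frac{\varphi(y)}{\Phi(y)}\Big],\qquad y=|\beta|-\frac1{|\beta|}.
$$

The function $u$ tends to 1 as $\beta\to0$ and as $|\beta|\to\infty$, but $u(\pm1)=\sqrt{2/\pi}$.

*Second order without a condensate.* With no level singled out, $n=2$ gives

$$
u_k=1-b_k^2+b_k\sum_jb_j^3+O(\varepsilon^2|b_k|).
$$

For a symmetric spectrum at $E=\bar E$, this becomes $\langle p_k\rangle\approx(1-a_k^2/\sum_ja_j^2)/(N-1)$. It is the leading form of the systematic deviation that Ref. [1] observed at this energy.

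*The exponent in Eq. (9) is optimal.* Take $E=0$ and $N=m^3$. Place one level at $-1$, $m$ levels at $-m^{-1/2}$, and the rest at $(1+\sqrt m)/(N-m-1)$. Then $\mu=0$ and $\beta=-1+O(m^{-2})$. For the levels of rank $m+1$, Eq. (10) gives

$$
u_k-1=(1-\sqrt{2/\pi})\,m^{-1/2}+O(1/m).
$$

The worst-case error of Eq. (2) is thus of order $m^{-1/2}$, compared with $1/m$ in Theorem 1.

*Many-body spectra.* Suppose that the ground state is non-degenerate. Write $e_k=E_k-E_1$, $e=E-E_1$ and $\Delta=e_2$. Let $\sigma_e$ be the standard deviation of the excited levels, and put

$$
K=\frac{e_N^2}{\Delta\,\sigma_e}.
$$

For $E\le\bar E$ we have $0\le\mu<1/e$, so the $\rho_k$ with $k\ge2$ differ by at most a factor $e_N/\Delta$. Since $|a_k|\le e_N$ and $\sum_{k\ge2}a_k^2\ge(N-1)\sigma_e^2$, it follows that

$$
\max_{k\ge2}b_k^2\le\frac{K^2}{N-1}\sum_{k\ge2}b_k^2 .
$$

Let $r$ maximize $|b_k|$. Whether or not $r=1$, we obtain $\varepsilon^2\le K^2/(N-1-K^2)$ whenever $K^2<N-1$.

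For $L$ spins $1/2$ with $K$ bounded by a power of $L$, the expansion parameter is therefore at most $\mathrm{poly}(L)\,2^{-L/2}$ at every $E\le\bar E$. Energies above $\bar E$ are treated by replacing $H$ with $-H$.

## 6. The ground-state occupation near the condensation transition

Equation (10) shows that Eq. (2) misses the ground-state occupation by a finite factor at the transition, however large the system is. To state this in terms of energy, define

$$
\frac1{e_c}=\frac1{N-1}\sum_{k\ge2}\frac1{e_k},\qquad x_k=\frac{e_c}{e_k}-1,\qquad\omega=\frac{(\sum_{k\ge2}x_k^2)^{1/2}}{N-1}.
$$

**Proposition.** *Consider spectra with $K^2/N\to0$, and let $e=e_c(1+\eta\omega)$ with $\eta$ fixed. Then $p_1/\omega$ converges in law to a normal variable of mean $-\eta$ and variance 1, conditioned to be positive. Moreover,*

$$
\frac{\langle p_1\rangle}\omega\to\frac{\varphi(\eta)}{\Phi(-\eta)}-\eta . \tag{11}
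$$

*Proof.* The standard deviation of the numbers $1/e_k$, $k\ge2$, lies between $\sigma_e/e_N^2$ and $1/\Delta$. Also $\Delta\le e_c\le e_N$. Hence

$$
K^{-1}\le\omega\sqrt{N-1}\le K,\qquad \frac{\max_k|x_k|}{(\sum_k x_k^2)^{1/2}}\le\frac{K}{\sqrt{N-1}} .
$$

Eliminate $p_1$ from Eq. (1). Then $p_k=ey_k/e_k$ for $k\ge2$, where $y$ is uniform on the simplex with $N-1$ vertices, conditioned on $p_1\ge0$. With $X=\sum x_ky_k$,

$$
p_1/\omega=-\eta-(1+\eta\omega)X/\omega .
$$

Before the conditioning, $y$ is a normalized vector of independent exponential variables, and $\sum x_k=0$. By Lyapunov's theorem and the law of large numbers, $X/\omega$ tends to a standard normal variable. Its second moment is at most 1, and the probability of the condition tends to $\Phi(-\eta)>0$. Both the conditional law and its mean therefore converge. ∎

For spin systems, $\eta$ agrees to leading order with the scaling variable of Ref. [7]. The scaling function obtained there from Eq. (2) is $(\sqrt{\eta^2+4}-\eta)/2$. Equation (11) confirms the exponentially small width of the transition, but it corrects this function.

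At $\eta=0$ the true value is $\sqrt{2/\pi}\approx0.80$ instead of 1. On the condensed side, the true function approaches $-\eta$ with Gaussian speed, whereas the earlier one does so as $1/|\eta|$.

## 7. Implications for individual states and for subsystems

Assume $E\le\bar E$, replacing $H$ by $-H$ if necessary. Then $\rho_1\ge\rho_2\ge\dots$. Define

$$
\bar\rho=\frac{1-\rho_1}{N-1},\qquad D^2=\sum_{k\ge2}(\rho_k-\bar\rho)^2,\qquad v=\rho_2+\min\Big(\rho_1,\frac{D^2}{\rho_1}\Big).
$$

Let $F$ be a real function of normalized states with $|F(\psi)-F(\psi')|\le|\psi-\psi'|$. We call $F$ *physical* if it does not depend on the global phase of $\psi$.

**Theorem 3.** *The following hold for every spectrum and every $E\le\bar E$.*

*(a) Every such $F$ satisfies*

$$
\Pr(|F-\langle F\rangle|>t)\le2e^{-ct^2/\rho_1}.
$$

*The function $\mathrm{Re}\,\psi_1$ has variance at least $c\rho_1$.*

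*(b) Every physical $F$ satisfies*

$$
\Pr(|F-\langle F\rangle|>t)\le2e^{-ct^2/v}.
$$

*One of the physical functions $|\psi_1|$ and $|\psi_1+\psi_2|/\sqrt2$ has variance at least $cv$.*

*Both statements also hold for the normalized surface measure on the energy shell, which is the measure used in Ref. [2].*

The proof is in Appendix B. Part (a) is the conjecture of Ref. [2], up to a universal factor in the exponent. Part (b) gives the optimal rate for quantities that can be measured.

The two rates differ greatly in the condensed phase. For $k\ge2$, the products $\rho_ke_k$ increase with $k$ and sum to $e$. This gives $\rho_2\le e/[(N-1)\Delta]$. Chebyshev's sum inequality, applied to $\rho_ke_k$ and $1/e_k$, gives $1-\rho_1\le e/e_c$. Finally, $D^2\le\rho_2(1-\rho_1)$. For $e<e_c$ we conclude that

$$
\rho_1\ge1-\frac e{e_c},\qquad v\le\frac{\rho_2}{\rho_1}\le\frac{e}{(N-1)\,\Delta\,(1-e/e_c)}. \tag{12}
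$$

Consider the example of Ref. [2]: $L$ independent spins with levels 0 and 1, at $E=\alpha L$ with $0<\alpha<1/2$. Here $e_c/L\to1/2$, so $\rho_1$ stays bounded away from zero. General Lipschitz functions therefore do not concentrate at all, and no rate $N^\kappa$ with $\kappa>0$ is attained.

For physical functions the answer is different. Since $\rho_1=1/[N(1-\mu e)]$, we have $1-\mu e=O(1/N)$, and hence $\rho_2\sim\alpha L/N$. By Eq. (12), $v$ is of order $L\,2^{-L}$. Physical functions thus concentrate at the rate $N/\log N$, within a logarithm of Lévy's lemma for unconstrained states.

The second term in $v$ cannot be dropped. By the Proposition, $|\psi_1|$ has variance of order $\omega\ge1/(K\sqrt N)$ at the transition. For $K$ polynomial in $L$, this is exponentially larger than $\rho_2$.

Now let $\varrho$ be the density matrix of a subsystem of dimension $N_S$. It may interact arbitrarily with the rest of the system. Expand $\varrho$ in $N_S^2$ mutually orthogonal unitary matrices $U$. Each $\mathrm{tr}(U^\dagger\varrho)$ is physical and 2-Lipschitz, so its variance is at most $Cv$. The mean squared Hilbert–Schmidt norm of $\varrho-\langle\varrho\rangle$ is then at most $CN_Sv$.

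The trace norm $\|\varrho-\langle\varrho\rangle\|_1$ is at most $\sqrt{N_S}$ times the Hilbert–Schmidt norm, and it is itself physical and 2-Lipschitz. Therefore

$$
\Pr\big(\|\varrho-\langle\varrho\rangle\|_1>CN_S\sqrt v+t\big)\le2e^{-ct^2/v}.
$$

When $N_S^2v\ll1$, almost every individual QMC state thus shows the same subsystem statistics as the ensemble average.

## 8. Prospects

### 8.1 Several low-lying levels

Theorems 1 and 3 allow arbitrary degeneracies. Theorem 2 keeps only one level exactly, so it does not cover a condensate shared by a few nearly degenerate states. Keeping several poles is the natural extension, which we have not carried out.

### 8.2 Sharp constants

The constants in Theorems 2 and 3 have not been optimized. In particular, the threshold $\varepsilon_n$ obtained below is too small for a 12-level system, where Section 4 should be used instead. We also leave open whether the conjecture of Ref. [2] holds with no loss of a constant factor.

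## 9. Conclusions

We have replaced the finite-$N$ ansatz for the QMC ensemble by an exact relation, and have found the worst-case errors of the resulting formula and of the small-$p_k$ approximation. For large systems we have given corrections of every order that remain valid through the condensation transition, together with the scaling function of that transition.

We have also determined the optimal concentration rates for all spectra, up to universal constants. They show that the failure of the QMC ensemble to give Boltzmann–Gibbs statistics is not accompanied by a failure of typicality for physical quantities in gapped many-body systems.

## Appendix A. Proof of Theorem 2

Let

$$
\chi(t)=\prod_{k\ne r}\frac{e^{-i\beta_kt}}{1-i\beta_kt}.
$$

Define $J[A]$ in the same way as $J_n[A]$, with $\chi(t)$ in place of $e^{-t^2/2}\Pi_n(t)$. Since $\sum_k\beta_k=0$, Fourier inversion in Eq. (8) gives

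$$
u_k=\frac{J[(1-i\beta_kt)^{-1}]}{J[1]},\qquad J[1]=2\pi sf(0)\ge\frac{\pi s}4 . \tag{A1}
$$

We need three estimates.

First, the identity $s^2(1+\beta^2)=1$ implies

$$
|1-i\beta t|^{-1}\le s\,\frac{1+|t|}{|t|} . \tag{A2}
$$

Second, concavity of the logarithm and $\sum_{k\ne r}\beta_k^2=1$ give, for $\varepsilon\le\varepsilon_n$,

$$
|\chi(t)|\le(1+\varepsilon_n^2t^2)^{-1/(2\varepsilon_n^2)} . \tag{A3}
$$

We require $\varepsilon_n\le1/32$ and $\varepsilon_n^{-2}\ge4n+3$.

Third, we claim that

$$
|\chi-e^{-t^2/2}\Pi_n|\le C_n\,\varepsilon^n\min(1,|t|)\,(1+|t|)^{3n}\,\big(e^{-t^2/2}+|\chi|\big). \tag{A4}
$$

To see this, put $T=\varepsilon(1+|t|)^3$ and note that $|\kappa_j|\le\varepsilon^{j-2}$. On the disc $|z|\le1/(2T)$, the exponent of $B_t(z)$ has modulus at most

$$
\tfrac23\,\varepsilon|z||t|^3\le\tfrac13\min(1,|t|).
$$

So $|B_t-1|\le\min(1,|t|)$ on this disc. By Cauchy's estimate, the coefficient of $z^l$ is at most $\min(1,|t|)(2T)^l$ in modulus for $l\ge1$.

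If $T\le1/4$, then $\chi=e^{-t^2/2}B_t(1)$, and summing the tail of the series gives Eq. (A4). If $T>1/4$, then $|t|>1$, $(4T)^n\ge1$ and $|\Pi_n|\le n(4T)^n$. Equation (A4) then follows from the triangle inequality.

Combining Eqs. (A2)–(A4), we obtain

$$
|J[A]-J_n[A]|\le C_n\,s\,\varepsilon^n\qquad\text{whenever }|A(t)|\le(1+|t|)^n .
$$

The factor $s$ cancels against the lower bound in Eq. (A1). This is the source of the uniformity in $\beta$.

After decreasing $\varepsilon_n$, we have $|J_n[1]|\ge J[1]/2$. For the functions $A$ just specified, it follows that

$$
\Big|\frac{J[A]}{J[1]}-\frac{J_n[A]}{J_n[1]}\Big|\le C_n\varepsilon^n\Big(1+\Big|\frac{J[A]}{J[1]}\Big|\Big). \tag{A5}
$$

For $A=(1-i\beta t)^{-1}$, the last ratio is $u_r\le8$. This proves the statement for level $r$.

For $k\ne r$, insert

$$
\frac1{1-i\beta_kt}=\sum_{j=0}^n(i\beta_kt)^j+\frac{(i\beta_kt)^{n+1}}{1-i\beta_kt}
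$$

into Eq. (A1). By Eqs. (A1)–(A3), $|J[A]/J[1]|\le C_n$ whenever $|A|\le|t|^j$ with $1\le j\le n+1$. The remainder therefore contributes at most $C_n|\beta_k|^{n+1}$. The term $j=0$ is exact, and Eq. (A5) applies to the other terms. ∎

## Appendix B. Proof of Theorem 3

We use the sub-Gaussian norm $\|X\|_*=\inf\{a>0:\langle e^{X^2/a^2}\rangle\le2\}$. Up to universal factors in $a$, a bound $\|X\|_*\le a$ is equivalent to a tail bound $Ce^{-t^2/a^2}$. Centering a variable increases this norm by at most a universal factor.

We also use the following inequality for a non-negative variable $X$ with log-concave law:

$$
\langle X^{-1/2}\rangle\le\sqrt\pi\,\langle X\rangle^{-1/2}. \tag{B1}
$$

It follows from Borell's theorem [15] that $\langle X^{q-1}\rangle/\Gamma(q)$ is log-concave in $q>0$, applied at $q=1/2,1,2$.

### B.1 Exponential moments

Let $|t_k|\le1/2$. Tilting the exponential variables gives

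$$
\langle e^{\sum t_k\xi_k}\rangle=\frac{f_t(0)}{f(0)}\prod_k\frac1{1-t_k},
$$

where $f_t$ is the unconditioned density of $\sum b_k\xi_k/(1-t_k)$. This density has standard deviation at least $2/3$, so $f_t\le3/2$ by Eq. (6). Hence

$$
\langle e^{\sum t_k\xi_k}\rangle\le12\,e^{\sum(t_k+t_k^2)}. \tag{B2}
$$

Put $Q=\sum b_k^2\xi_k$. Equation (B2) gives $\|\sqrt Q\|_*\le C$. The law of $Q$ is log-concave, because $Q$ is a linear function of the log-concave vector $\xi$. By Eq. (9), $\langle Q\rangle\ge c$. Equation (B1) then gives $\langle Q^{-1/2}\rangle\le C$.

### B.2 Concentration survives the conditioning

**Lemma 2.** *Every 1-Lipschitz function $G$ on $\mathbb C^N$ satisfies $\|G(g)-\langle G(g)\rangle\|_*\le C$.*

Like the proof in Ref. [2], ours compares the constraint surface with a tube around it. The tube is generated here by a rescaling whose Jacobian is bounded below independently of the spectrum.

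*Proof.* Let $\nu$ be the unconditioned Gaussian measure, and let $m$ be the mean of $G$ under $\nu$. Gaussian concentration [16] states that $\nu(|G-m|>t)\le2e^{-t^2}$. Hence $\Theta=e^{(G-m)^2/2}$ satisfies $\int\Theta\,d\nu\le3$.

For $h\in\mathbb C^N$ and $|\tau|\le1/2$, put

$$
W_h(\tau)=\sum_k\frac{b_k|h_k|^2}{1+\tau b_k}.
$$

For almost every $h$ this function is strictly decreasing in $\tau$. It has at most one zero, so

$$
3\ge\int d\nu(h)\,\Theta(h)\int_{-1/2}^{1/2}d\tau\,|W_h'(\tau)|\,\delta(W_h(\tau)).
$$

At fixed $\tau$, substitute $h=g^\tau$, where $g_k^\tau=\sqrt{1+\tau b_k}\,g_k$. Then $W_h(\tau)=W$ and $|h|^2=|g|^2+\tau W$, so the Gaussian weight is unchanged on $W=0$. Also $|W_h'(\tau)|\ge2Q/3$. Because $\sum b_k=0$ and $\sum b_k^2=1$, the Jacobian satisfies

$$
\prod_k(1+\tau b_k)\ge e^{-\tau^2}\ge e^{-1/4}.
$$

With $f(0)\ge1/8$, we obtain

$$
3\ge\frac1{16}\int_{-1/2}^{1/2}\langle Q\,\Theta(g^\tau)\rangle\,d\tau .
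$$

Choose $\tau$ with $\langle Q\,\Theta(g^\tau)\rangle\le48$, and put $Y=G(g^\tau)-m$. Hölder's inequality gives

$$
\langle e^{Y^2/6}\rangle\le\langle Qe^{Y^2/2}\rangle^{1/3}\langle Q^{-1/2}\rangle^{2/3}\le C .
$$

Finally, $|G(g)-G(g^\tau)|\le|g-g^\tau|\le\sqrt Q/2$, and $\|\sqrt Q\|_*\le C$. ∎

### B.3 Upper bounds

Extend $F$ to a 1-Lipschitz function on $\mathbb C^N$, and put

$$
z_k=\sqrt{\rho_k}\,g_k=\sqrt{S/N}\,\psi_k .
$$

By Lemma 1, $\sqrt S$ is distributed as the length of a standard complex Gaussian vector in $N-1$ dimensions. Therefore $\|\sqrt S-\sqrt N\|_*\le C$.

*Part (a).* As a function of $g$, $F(z)$ is $\sqrt{\rho_1}$-Lipschitz. Since $\rho_1\ge1/N$, we also have $|z-\psi|\le\sqrt{\rho_1}\,|\sqrt S-\sqrt N|$. Lemma 2 now gives the claim.

*Part (b).* If $\rho_1<2\rho_2$, the claim follows from (a). Assume $\rho_1\ge2\rho_2$, and let a prime denote the components with $k\ge2$.

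The phases are independent and uniform, and $F$ is physical. Hence $F(\psi)$ has the same law as $F(|\psi_1|,\psi')$. Put $q_k=\xi_k/S=p_k/(N\rho_k)$. Since $\sum q_k=1$, we have $|\psi'|^2\le N\rho_2$, and so

$$
\big|F(|\psi_1|,\psi')-F(\sqrt{\rho_1},z')\big|\le\big||\psi_1|-\sqrt{\rho_1}\big|+\sqrt{\rho_2}\,|\sqrt S-\sqrt N| .
$$

The function $F(\sqrt{\rho_1},z')$ is $\sqrt{\rho_2}$-Lipschitz in $g$, so Lemma 2 applies to it. It remains to show that

$$
\big\||\psi_1|-\sqrt{\rho_1}\big\|_*^2\le Cv. \tag{B3}
$$

Part (a) and Eq. (9) bound the left side by $C\rho_1$. For a second bound, put $d_k=\rho_k-\bar\rho$ and $\Lambda=\sum_{k\ge2}d_kq_k$. The relations $\sum q_k=1$ and $\sum\rho_kq_k=1/N$ give

$$
p_1-\rho_1=-\frac{N\rho_1\Lambda}{\rho_1-\bar\rho},\qquad\text{so that}\qquad|p_1-\rho_1|\le3(N-1)|\Lambda| .
$$

The variable $S$ is independent of $\Lambda$ and has mean $N-1$. Moreover, $\sum_{k\ge2} d_k=0$ and $|d_k|\le\rho_2$. Jensen's inequality and Eq. (B2) give, for $|\theta|\le1/(2\rho_2)$,

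$$
\langle e^{\theta(N-1)\Lambda}\rangle\le\langle e^{\theta S\Lambda}\rangle\le12\,e^{\theta^2D^2}.
$$

The exponential Markov inequality then yields

$$
\Pr(|p_1-\rho_1|>x)\le24\exp\big[-c\min(x^2/D^2,\,x/\rho_2)\big].
$$

If $\big||\psi_1|-\sqrt{\rho_1}\big|>t$, then $|p_1-\rho_1|>t\max(t,\sqrt{\rho_1})$. This event therefore has probability at most $24\exp[-ct^2/(\rho_2+D^2/\rho_1)]$. The two bounds together prove Eq. (B3).

### B.4 Lower bounds

By Eq. (9), $\mathrm{Var}(\mathrm{Re}\,\psi_1)=\langle p_1\rangle/2\ge c\rho_1$.

Next, let $F_\pm=|\psi_1\pm\psi_2|/\sqrt2$, and let $\theta$ be the relative phase of $\psi_1$ and $\psi_2$. Then

$$
F_+^2-F_-^2=2\sqrt{p_1p_2}\cos\theta,\qquad F_++F_-\le2\sqrt{\max(p_1,p_2)}.
$$

Since $F_+$ and $F_-$ have the same law,

$$
\mathrm{Var}\,F_+\ge\tfrac14\langle(F_+-F_-)^2\rangle\ge\tfrac18\langle\min(p_1,p_2)\rangle\ge\tfrac18\rho_2\langle\min(\xi_1,\xi_2)\rangle\ge c\rho_2 .
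$$

The last step uses Eqs. (6) and (7).

It remains to show that $\mathrm{Var}|\psi_1|\ge c\min(\rho_1,D)^2/\rho_1$. We may assume $D>0$, and hence $\mu>0$. Then $q$ is a uniform point $y$ of the simplex, conditioned on $Z=\sum\rho_ky_k$ being equal to its mean $1/N$.

The variable $Z$ is log-concave, with variance

$$
\frac{\sum_k(\rho_k-1/N)^2}{N(N+1)}\le\frac{D^2+\rho_1^2}{N(N+1)} .
$$

Given $y_1=x$, it is log-concave with variance $(1-x)^2D^2/[N(N-1)]$. The density of $y_1$ is $(N-1)(1-x)^{N-2}$. By Bayes' formula and Eq. (6), the density of $q_1$ is at most $8N(D+\rho_1)/D$. The density of $p_1=N\rho_1q_1$ is therefore at most $16/\min(\rho_1,D)$.

By Eq. (9) and Markov's inequality, $p_1\le48\rho_1$ with probability at least $3/4$. In this range the density of $|\psi_1|$ is at most $C\sqrt{\rho_1}/\min(\rho_1,D)$. Every interval of length $c\min(\rho_1,D)/\sqrt{\rho_1}$ thus contains $|\psi_1|$ with probability at most $1/2$. This gives the required variance.

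### B.5 The surface measure

By the coarea formula, the normalized surface measure $\Pr'$ has density $\mathcal D=\sqrt X/\langle\sqrt X\rangle$ with respect to the QMC ensemble, where $X=\sum a_k^2p_k$. The law of $X$ is log-concave. Equation (B1), together with $\langle\sqrt X\rangle\ge1/\langle X^{-1/2}\rangle$, gives $\langle\mathcal D^2\rangle\le\pi$ and $\langle\mathcal D^{-1}\rangle\le\sqrt\pi$. By the Cauchy–Schwarz inequality, every event $\mathcal A$ satisfies

$$
\pi^{-1/2}\Pr(\mathcal A)^2\le{\Pr}'(\mathcal A)\le\big[\pi\Pr(\mathcal A)\big]^{1/2}.
$$

The right inequality transfers the tail bounds to $\Pr'$.

For the extremal function in either part of the theorem, the tail bound shows that the fourth central moment is at most $C(\mathrm{Var}\,F)^2$. The Paley–Zygmund inequality then gives

$$
\Pr\big(|F-m|^2\ge\tfrac12\mathrm{Var}\,F\big)\ge c
$$

for every constant $m$. The left inequality above transfers this statement, and with it the variance bounds, to $\Pr'$. ∎

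## References

[1] B. V. Fine and F. Hantschel, *An alternative to the conventional micro-canonical ensemble*, arXiv:1010.4673.

[2] M. P. Müller, D. Gross and J. Eisert, Commun. Math. Phys. **303**, 785 (2011).

[3] W. K. Wootters, Found. Phys. **20**, 1365 (1990).

[4] B. V. Fine, Phys. Rev. E **80**, 051130 (2009).

[5] B. Fresch and G. J. Moro, J. Phys. Chem. A **113**, 14502 (2009).

[6] P. Reimann and J. Gemmer, Phys. Rev. E **99**, 012126 (2019).

[7] C. D. White, M. Winer and N. Bernstein, *Eigenstate condensation in quantum systems with finite-dimensional Hilbert spaces*, arXiv:2601.18869.

[8] H. B. Curry and I. J. Schoenberg, J. Analyse Math. **17**, 71 (1966).

[9] D. C. Brody, D. W. Hook and L. P. Hughston, Proc. R. Soc. A **463**, 2021 (2007).

[10] L. Campos Venuti and P. Zanardi, Phys. Lett. A **377**, 1854 (2013).

[11] P. Reimann, Phys. Rev. E **97**, 062129 (2018).

[12] K.-Y. Wu, arXiv:2201.06062; A. Freyer, M. Henk and C. Kipp, arXiv:2207.08477.

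[13] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[14] N. Bleistein, Commun. Pure Appl. Math. **19**, 353 (1966).

[15] C. Borell, Math. Ann. **205**, 323 (1973).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).
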